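\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Oc}{\mathcal O}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\rk}{\operatorname{rk}}

\title[Embedding compact complex manifolds]{On embeddings of compact complex manifolds in Euclidean spaces with integrable complex structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a necessary and sufficient condition for a compact complex manifold to be a complex submanifold of $(\R^{2N},J)$ for some $N$ and some integrable $J$. The condition is not topological, and it fails for many K\"ahler manifolds. A compact complex surface admits such an embedding if and only if it is projective or has signature zero. A compact K\"ahler manifold with vanishing first Chern class admits one if and only if all its hyperk\"ahler factors are projective.
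\end{abstract}

\maketitle

\section{Introduction}

This article determines when a compact complex manifold can be realized inside a complex manifold diffeomorphic to a Euclidean space. Such realizations go back to Calabi and Eckmann \cite{CE53}, whose complex structures on $\R^{2N}$, $N\geq3$, contain elliptic curves. The case $N=2$ was settled by Di Scala, Kasuya and Zuddas \cite{DKZ17}.

If the ambient structure is only required to be almost complex, the answer is purely topological. After earlier work in \cite{DSV10,DZ11}, Di Scala, Kasuya and Zuddas \cite{DKZ16} proved that every compact almost complex $2m$-manifold embeds pseudo-holomorphically in $\R^{4m+2}$. It embeds in $\R^{4m}$ exactly when its top Segre number vanishes. Their ambient structures need not be integrable, and one would like to know whether they can be made so when the source is a complex manifold.

We show that in general they cannot, however large the ambient dimension is. In two of the main classes of compact complex manifolds we find exactly when they can. There the answer is governed by projectivity.

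We call a compact complex manifold $X$ \emph{embeddable} if it has a holomorphic embedding in $(\R^{2N},J)$ for some $N$ and some integrable $J$. We write $p(E)$ for the total rational Pontryagin class of a bundle $E$, and $p(X)=p(TX)$. Our main results follow.

\begin{theorem}\label{criterion}
For a compact complex manifold $X$ of complex dimension $m$, the following are equivalent.
\begin{enumerate}
\item[(a)] $X$ is embeddable.
\item[(b)] $X$ has a holomorphic immersion in a complex manifold whose rational Pontryagin classes vanish.
\item[(c)] There is a holomorphic vector bundle $\nu$ on $X$ with $p(X)\,p(\nu)=1$.
\end{enumerate}
More precisely, let $N\geq2m$. Then $X$ embeds holomorphically in $(\R^{2N},J)$ for some integrable $J$ if and only if there is a holomorphic bundle $\nu$ of rank $N-m$ such that $TX\oplus\nu$ is topologically trivial and, in case $N=2m$, $c_m(\nu)=0$.
\end{theorem}

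Condition (c) holds when $X$ is projective and when $p(X)=1$ (Lemma~\ref{examples}). The next theorem says that these are the only possibilities in dimension two. It applies to all compact complex surfaces, K\"ahler or not.

\begin{theorem}\label{surfaces}
A compact complex surface $X$ is embeddable if and only if it is projective or its signature $\sigma(X)$ is zero. In this case it embeds holomorphically in $\R^{10}$ with an integrable structure. It does so in $\R^8$ if and only if $c_1^2(X)=c_2(X)$, an equality which holds for all non-projective embeddable surfaces.
\end{theorem}

Thus tori, Hopf surfaces, Kodaira surfaces and Inoue surfaces with $b_2=0$ are embeddable. Non-projective K3 surfaces, surfaces of class VII with $b_2>0$, and blow-ups of non-projective surfaces are not. The obstruction can be read from the topology alone: no complex structure on $(S^1\times S^3)\,\#\,\overline{\C\mathrm P}{}^2$ is embeddable, because $b_1$ is odd and $\sigma\neq0$. By contrast, all almost complex structures on this manifold embed pseudo-holomorphically in $\R^{10}$.

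Recall that a compact K\"ahler manifold with $c_1=0$ in real cohomology has a finite \'etale cover which is a product of a torus, of Calabi--Yau manifolds with $h^{2,0}=0$, and of irreducible hyperk\"ahler manifolds \cite{Be83}. We refer to the last ones as its hyperk\"ahler factors.

\begin{theorem}\label{ricci}
A compact K\"ahler manifold with $c_1=0$ in real cohomology is embeddable if and only if all its hyperk\"ahler factors are projective. In particular, an irreducible hyperk\"ahler manifold is projective if and only if it is a complex submanifold of a complex manifold diffeomorphic to a Euclidean space.
\end{theorem}

The `only if' part comes from a general obstruction. We denote by $\NS(X)\subset H^{1,1}(X,\R)$ the group of first Chern classes of holomorphic line bundles, and we identify classes of top degree with numbers.

\begin{theorem}\label{obstruction}
Let $X$ be an embeddable compact K\"ahler manifold of dimension $m\geq2$. Let $\omega$ be a K\"ahler class, $\alpha\in H^{1,1}(X,\R)$ a nef class, and $e$ an integer with $1\leq e\leq m-1$. Suppose that $\alpha^e\omega^{m-e}>0$ and that
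\begin{equation}\label{orth}
\xi\,\alpha^j\,\omega^{m-1-j}=0\qquad\text{for all $\xi\in\NS(X)$ and $e\leq j\leq m-1$.}
\end{equation}
Then $p_1(X)\,\alpha^{e-1}\omega^{m-1-e}=0$.
\end{theorem}

\begin{corollary}\label{generic}
Let $X$ be a compact K\"ahler manifold of dimension $m\geq2$. Suppose that all holomorphic line bundles on $X$ have degree zero with respect to some K\"ahler class, as happens when $\NS(X)=0$. Then $X$ is embeddable if and only if it has a finite \'etale cover which is a torus.
\end{corollary}

The existence half of Theorem~\ref{criterion} combines the topological argument of \cite{DKZ16} with the classical work of Gromov, Haefliger, Landweber and Adachi on open manifolds; see \cite{Sa25} for a recent account of that work. The obstructions rest on the inequalities of B\u anic\u a--Le Potier and Bogomolov. The idea of using Bogomolov's inequality to exclude Chern classes of the wrong sign on a non-projective manifold is due to Voisin \cite{Vo02}, who applied it to complex tori. Here it is applied along K\"ahler classes that degenerate to a nef class. We do not obtain a geometric classification of all embeddable K\"ahler manifolds in dimension three or more.

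Section~\ref{prelim} collects the known results that we need. Theorem~\ref{criterion} is proved in Section~\ref{crit} and Theorem~\ref{surfaces} in Section~\ref{surf}. Section~\ref{kahler} contains the proofs of Theorem~\ref{obstruction}, Corollary~\ref{generic} and Theorem~\ref{ricci}. Section~\ref{final} ends the paper with some remarks.

\section{Preliminaries}\label{prelim}

Compact complex manifolds are assumed connected and of positive dimension. Cohomology has rational or real coefficients, except where we discuss topological triviality of bundles.

For a complex vector bundle $E$, the Pontryagin classes of the underlying real bundle and the even components $\ch_{2i}(E)$ of the Chern character determine each other. In particular,
\begin{equation}\label{p1}
p_1(E)=c_1(E)^2-2c_2(E)=\ch_2(E\oplus E^*)=-c_2(E\oplus E^*).
\end{equation}
Moreover, $p(E)=1$ if and only if $\ch(E\oplus E^*)$ is concentrated in degree zero.

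Let $\Gamma_N$ be the groupoid of germs of local biholomorphisms of $\C^N$. Its classifying space $B\Gamma_N$ classifies Haefliger $\Gamma_N$-structures \cite{Ha71}. Taking the normal bundle gives a map $B\Gamma_N\to B\mathrm{GL}_N(\C)$, which we regard as a fibration with fibre $F_N$. A complex structure on a $2N$-manifold is a $\Gamma_N$-structure whose distinguished maps to $\C^N$ are local diffeomorphisms.

\begin{theorem}[Landweber \cite{La74} for $i<N$, Adachi \cite{Ad79} for $i=N$]\label{LA}
$\pi_i(F_N)=0$ for $i\leq N$.
\end{theorem}

We use Gromov's h-principle in its relative form.

\begin{theorem}[Gromov \cite{Gr69}; see {\cite[Section 7.2]{EM02}}]\label{GP}
Let $\mathcal R$ be an open differential relation over a manifold $V$, invariant under diffeomorphisms of $V$. Let $A\subset V$ be closed, and suppose that every component of $V\setminus A$ has an exit to infinity. Then a formal solution of $\mathcal R$ which is holonomic near $A$ is homotopic, relative to a neighbourhood of $A$, to a genuine solution.
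\end{theorem}

Finally, we need two inequalities for Chern classes.

\begin{theorem}[B\u anic\u a--Le Potier \cite{BL87}]\label{BL}
On a non-projective compact complex surface, every holomorphic vector bundle $E$ of rank $r$ satisfies $2r\,c_2(E)\geq(r-1)\,c_1(E)^2$.
\end{theorem}

\begin{theorem}[Bogomolov's inequality, Bando--Siu \cite{BS94}]\label{BS}
Let $\eta$ be a K\"ahler class on a compact K\"ahler manifold of dimension $m\geq2$. Every $\eta$-stable torsion-free coherent sheaf $\mathcal F$ satisfies
\[
\ch_2(\mathcal F)\,\eta^{m-2}\leq\frac{c_1(\mathcal F)^2\,\eta^{m-2}}{2\rk\mathcal F}.
\]
\end{theorem}

The statement in \cite{BS94} is for reflexive sheaves. The torsion-free case follows, because $\mathcal F^{**}$ is stable and $\ch_2(\mathcal F^{**})-\ch_2(\mathcal F)$ is the class of an effective cycle.

\section{The proof of Theorem~\ref{criterion}}\label{crit}

We start with an extension result.

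\begin{proposition}\label{extension}
Let $A\subset\R^{2N}$ be a compact submanifold of codimension zero, with connected complement, which has the homotopy type of a complex of dimension at most $N$. Let $J_0$ be an almost complex structure on $\R^{2N}$ that is integrable near $A$. Then there is an integrable structure $J$ on $\R^{2N}$ which equals $J_0$ near $A$.
\end{proposition}

\begin{proof}
Put $V=\R^{2N}$. Let $A'$ be obtained by adding to $A$ a closed collar, so thin that $J_0$ is integrable near $A'$. The complex structure defines, over $A'$, a lift to $B\Gamma_N$ of the classifying map of $(TV,J_0)$. The obstructions to extending this lift over $V$ lie in
\[
H^{i+1}(V,A';\pi_i(F_N))\cong\widetilde H^i(A;\pi_i(F_N)).
\]
These groups vanish for $i\leq N$ by Theorem~\ref{LA}, and for $i>N$ by the hypothesis on $A$. Hence the complex structure near $A$ extends to a $\Gamma_N$-structure on $V$. In addition, the tautological isomorphism between $TV$ and the normal bundle of this structure extends from a neighbourhood of $A$ to all of $V$.

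By Haefliger's graph construction \cite{Ha71}, the $\Gamma_N$-structure is induced by a map $s\colon V\to Z$, where $Z$ is a smooth manifold with a transversely holomorphic foliation of complex codimension $N$. The map $s$ is transverse to the foliation near $A$. The isomorphism above makes $s$ into a formal solution of the transversality relation, which is open and invariant under diffeomorphisms of $V$.

Theorem~\ref{GP} now gives a map $V\to Z$ that is transverse to the foliation everywhere and equals $s$ near $A$. The $\Gamma_N$-structure induced by this map is the required complex structure.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{criterion}]
We first prove the precise statement. If $X\subset(\R^{2N},J)$ is a complex submanifold, its normal bundle $\nu$ is holomorphic and $TX\oplus\nu$ is topologically trivial. If $N=2m$, then $c_m(\nu)$ is the self-intersection number of $X$ in $\R^{4m}$, which is zero.

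Conversely, let $\nu$ be given. A trivialization of $TX\oplus\nu$ yields a complex linear monomorphism $\Phi\colon TX\to X\times\C^N$ with cokernel $\nu$. By Hirsch's theorem \cite{Hi59}, $\Phi$ is homotopic through real monomorphisms to the differential of an immersion $f\colon X\to\R^{2N}$.

We can take $f$ to be an embedding. If $N>2m$, this follows from general position. If $N=2m$, the normal Euler number of $f$ is $c_m(\nu)=0$, so $f$ is regularly homotopic to an embedding by the theorems of Whitney and Hirsch recalled in \cite[Section 2]{DKZ16}.

As in \cite[Section 3]{DKZ16}, the homotopy from $\Phi$ to $df$ identifies the normal bundle of $f$ with $\nu$. It also shows that the resulting complex structure on $f^*T\R^{2N}\cong TX\oplus\nu$ is homotopic to the constant one. So this structure extends to an almost complex structure $J_0$ on $\R^{2N}$.

Now we use that $\nu$ is holomorphic. Its total space is a complex manifold, and a tubular neighbourhood map transports its complex structure to a neighbourhood of $f(X)$. This integrable structure agrees with $J_0$ at the points of $f(X)$. After a deformation of $J_0$, the two agree near a smaller closed tubular neighbourhood $A$. The complement of $A$ is connected, since $f(X)$ has codimension at least two. Also, $A\simeq X$ and $2m\leq N$. Proposition~\ref{extension} gives an integrable $J$ for which $f$ is holomorphic.

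It remains to prove the equivalences. Clearly (a) implies (b). For (b)$\Rightarrow$(c), take $\nu$ to be the normal bundle of the immersion.

Assume (c), and put $W=TX\oplus\nu\oplus T^*X\oplus\nu^*$. Then $\ch(W)=\rk W$, so the class of $W$ in reduced topological $K$-theory is torsion. Hence $W^{\oplus k}$ is topologically trivial for some $k$, which we can take as large as we like. This bundle has the form $TX\oplus\nu'$, with $\nu'$ holomorphic of rank greater than $m$. By the precise statement, $X$ is embeddable.
\end{proof}

\begin{lemma}\label{examples}
The following compact complex manifolds are embeddable:
\begin{enumerate}
\item[(i)] manifolds with $p(X)=1$, and projective manifolds;
\item[(ii)] products of embeddable manifolds;
\item[(iii)] manifolds that immerse holomorphically in an embeddable one;
\item[(iv)] manifolds with an embeddable finite \'etale cover.
\end{enumerate}
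\end{lemma}

\begin{proof}
(i) If $p(X)=1$, condition (c) holds with $\nu$ trivial. If $X$ is projective, choose a very ample line bundle $L$ such that $TX\otimes L$ is globally generated. There are exact sequences of holomorphic bundles
\[
0\to K\to(L^*)^{\oplus a}\to TX\to0,\qquad0\to L^*\to\Oc^{\oplus b}\to Q\to0.
\]
They split smoothly, so (c) holds with $\nu=K\oplus Q^{\oplus a}$.

Part (ii) is clear, and (iii) follows from condition (b).

(iv) Let $\pi\colon Y\to X$ be a finite \'etale cover of degree $d$, and let $\nu$ be the normal bundle of an embedding of $Y$. Up to terms of degree zero, $\ch(\nu)=-\pi^*\ch(TX)$. Since $\ch(\pi_*\nu)$ is the transfer of $\ch(\nu)$, we get $\ch(\pi_*\nu)=-d\,\ch(TX)$ in positive degrees. Thus $\pi_*\nu\oplus TX^{\oplus(d-1)}$ satisfies (c).
\end{proof}

\section{Complex surfaces}\label{surf}

\begin{proof}[Proof of Theorem~\ref{surfaces}]
We have $p_1(X)=3\sigma(X)$. So projective surfaces and surfaces of signature zero are embeddable, by Lemma~\ref{examples}(i).

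Let $X$ be non-projective, and let $W$ be any holomorphic bundle on $X$. The bundle $W\oplus W^*$ has $c_1=0$, so Theorem~\ref{BL} and \eqref{p1} give
\[
p_1(W)=-c_2(W\oplus W^*)\leq0.
\]
If $X$ is embeddable with normal bundle $\nu$, then $p_1(X)+p_1(\nu)=0$. Both terms are non-positive, so both vanish. Hence $\sigma(X)=0$.

We turn to the dimension of the ambient space, and write $c_i=c_i(X)$. We claim that every embeddable surface carries a holomorphic bundle $\nu$ of rank two whose integral Chern classes are
\[
c_1(\nu)=-c_1,\qquad c_2(\nu)=c_1^2-c_2.
\]
For projective $X$ this follows from Schwarzenberger's theorem \cite{Sc61}: there is a holomorphic bundle of rank two with any given determinant and any given second Chern class.

If $X$ is not projective, then $c_1^2=2c_2$ because $\sigma(X)=0$. Theorem~\ref{BL}, applied to $TX$, gives $4c_2\geq c_1^2$, hence $c_2\geq0$. On the other hand $c_1^2\leq0$, because a surface carrying a line bundle of positive square is projective \cite[Chapter IV]{BHPV}. Therefore $c_1^2=c_2=0$, and $\nu=K_X\oplus\Oc$ proves the claim.

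The bundle $TX\oplus\nu$ has rank four and vanishing integral Chern classes. As $X$ has real dimension four, it is topologically trivial. Theorem~\ref{criterion}, applied to $\nu\oplus\Oc$, gives an embedding in $\R^{10}$. If $c_1^2=c_2$, it applies to $\nu$ and gives an embedding in $\R^8$. Conversely, the normal bundle of an embedding in $\R^8$ has second Chern number $c_1^2-c_2$, which must vanish.
\end{proof}

\section{K\"ahler manifolds}\label{kahler}

In this section $X$ is a compact K\"ahler manifold of dimension $m\geq2$. For a K\"ahler class $\eta$ and a torsion-free sheaf $\mathcal F$, the slope is $\mu_\eta(\mathcal F)=c_1(\mathcal F)\,\eta^{m-1}/\rk\mathcal F$. We denote by $\mu^{\max}_\eta(E)$ the largest slope of a non-zero subsheaf of $E$. See \cite[Chapter V]{Ko87} for the basic facts on stability.

We will bound $p_1$ by the slopes of subsheaves, and then show that these slopes are small for suitable $\eta$.

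\begin{lemma}\label{upper}
Let $W$ be a holomorphic vector bundle on $X$, and put $E=W\oplus W^*$. For every K\"ahler class $\eta$,
\[
p_1(W)\,\eta^{m-2}\leq\frac{\rk E}{2}\cdot\frac{\mu^{\max}_\eta(E)^2}{\eta^m}.
\]
\end{lemma}

\begin{proof}
Refine the Harder--Narasimhan filtration of $E$ to a filtration with stable torsion-free quotients $\mathcal F_i$. Let $r_i$ be their ranks and $\mu_i$ their slopes. Since $E\cong E^*$, the smallest slope is the opposite of the largest. So $|\mu_i|\leq\mu_\eta^{\max}(E)$ for all $i$.

By \eqref{p1}, the additivity of $\ch_2$ and Theorem~\ref{BS},
\begin{equation}\label{sum}
p_1(W)\,\eta^{m-2}=\sum_i\ch_2(\mathcal F_i)\,\eta^{m-2}\leq\sum_i\frac{c_1(\mathcal F_i)^2\,\eta^{m-2}}{2r_i}.
\end{equation}
The Hodge index theorem gives $c_1(\mathcal F_i)^2\,\eta^{m-2}\leq r_i^2\mu_i^2/\eta^m$, and the lemma follows.
\end{proof}

\begin{lemma}\label{bounded}
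Let $E$ be a holomorphic vector bundle on $X$, and let $\omega$ be a K\"ahler class. There is a constant $C\geq0$ such that
\[
c_1(\mathcal F)\,\beta_1\cdots\beta_{m-1}\leq C\rk(\mathcal F)\;\omega\,\beta_1\cdots\beta_{m-1}
\]
for every non-zero coherent subsheaf $\mathcal F\subset E$ and all nef classes $\beta_1,\dots,\beta_{m-1}$.
\end{lemma}

\begin{proof}
Represent $\omega$ by a K\"ahler form and fix a Hermitian metric on $E$. Choose $C$ so that $\frac{i}{2\pi}\Theta(E)\leq C\omega\otimes\mathrm{id}$ in the sense of Griffiths.

If $\mathcal F$ has rank $s$, the inclusion induces a non-zero map $\det\mathcal F\to\Lambda^sE$. Let $\tau$ be the image of a local holomorphic frame of $\det\mathcal F$. As currents,
\[
\tfrac{i}{2\pi}\,\partial\bar\partial\log|\tau|^2\geq-sC\omega.
\]
The left-hand side does not depend on the frame, and it represents $-c_1(\mathcal F)$. Hence $sC\omega-c_1(\mathcal F)$ is the class of a closed positive current. Such a class has non-negative product with $m-1$ K\"ahler classes, and so with $m-1$ nef classes.
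\end{proof}

\begin{proof}[Proof of Theorem~\ref{obstruction}]
For $0<t\leq1$, the class $\eta_t=\alpha+t\omega$ is K\"ahler. Let $W$ be a holomorphic vector bundle and put $E=W\oplus W^*$. For a non-zero subsheaf $\mathcal F\subset E$,
\[
c_1(\mathcal F)\,\eta_t^{m-1}=\sum_{j=0}^{m-1}\binom{m-1}{j}\,t^{m-1-j}\,c_1(\mathcal F)\,\alpha^j\omega^{m-1-j}.
\]
The terms with $j\geq e$ vanish by \eqref{orth}. The others are bounded above by Lemma~\ref{bounded}, uniformly in $\mathcal F$. As $E$ has degree zero, we obtain
\[
0\leq\mu^{\max}_{\eta_t}(E)\leq C_1t^{m-e},
\]
with $C_1$ independent of $t$. On the other hand,
\[
\eta_t^m\geq t^{m-e}\,\alpha^e\omega^{m-e}>0,
\]
because all terms in the expansion of $\eta_t^m$ are non-negative. Lemma~\ref{upper} now gives
\begin{equation}\label{small}
p_1(W)\,\eta_t^{m-2}\leq C_2t^{m-e}.
\end{equation}

Apply \eqref{small} to $W=TX$ and to the normal bundle $W=\nu$ of an embedding. Since $p_1(\nu)=-p_1(X)$, the polynomial $p_1(X)\,(\alpha+t\omega)^{m-2}$ is $O(t^{m-e})$ in absolute value as $t\to0$. In particular its coefficient of $t^{m-1-e}$ vanishes. This coefficient is $\binom{m-2}{e-1}\,p_1(X)\,\alpha^{e-1}\omega^{m-1-e}$.
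\end{proof}

\begin{proof}[Proof of Corollary~\ref{generic}]
The `if' part follows from Lemma~\ref{examples}(i) and (iv).

Suppose that $X$ is embeddable, and let $\omega$ be a K\"ahler class for which all line bundles have degree zero. Theorem~\ref{obstruction}, with $\alpha=\omega$ and $e=m-1$, gives $p_1(X)\,\omega^{m-2}=0$.

Filter $TX$ with $\omega$-stable torsion-free quotients $\mathcal F_i$. As in \eqref{sum},
\[
0=\ch_2(TX)\,\omega^{m-2}\leq\sum_i\frac{c_1(\mathcal F_i)^2\,\omega^{m-2}}{2\rk\mathcal F_i}.
\]
Each $c_1(\mathcal F_i)$ is a primitive real $(1,1)$-class. By the Hodge--Riemann relations, the corresponding term is negative unless $c_1(\mathcal F_i)=0$. Hence all these classes vanish, and so does their sum $c_1(X)$.

It follows that $c_2(X)\,\omega^{m-2}=0$. The Ricci-flat metric in the class $\omega$, given by Yau's theorem \cite{Ya78}, is therefore flat. By Bieberbach's theorem, $X$ is finitely covered by a torus.
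\end{proof}

For the last proof we recall some facts about an irreducible hyperk\"ahler manifold $S$ of dimension $m=2k$. Its Beauville--Bogomolov form $q$ is a non-degenerate rational quadratic form on $H^2(S,\R)$, with exactly one positive direction on $H^{1,1}(S,\R)$. The positive cone is the component of $\{q>0\}\subset H^{1,1}(S,\R)$ that contains the K\"ahler classes.

\begin{enumerate}
\item[(H1)] There are constants $c,c'>0$ such that $\beta^{2k}=c\,q(\beta)^k$ and $c_2(S)\,\beta^{2k-2}=c'q(\beta)^{k-1}$ for all $\beta\in H^2(S,\R)$ \cite{Fu87,Hu99}.
\item[(H2)] $S$ is projective if and only if $q(\xi)>0$ for some $\xi\in\NS(S)$ \cite{Hu99}.
\item[(H3)] A class in the positive cone is K\"ahler if and only if it is positive on every rational curve \cite{Bo01,Hu03}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{ricci}]
Suppose that all hyperk\"ahler factors are projective. The Calabi--Yau factors are projective too, since $h^{2,0}=0$, and the torus has trivial tangent bundle. The manifold is then embeddable by Lemma~\ref{examples}(i), (ii) and (iv).

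For the converse, each hyperk\"ahler factor immerses holomorphically in the given manifold. By Lemma~\ref{examples}(iii), it suffices to show that a non-projective irreducible hyperk\"ahler manifold $S$, of dimension $m=2k$, is not embeddable.

We first find a nef class $\alpha\neq0$ that is $q$-orthogonal to $\NS(S)$. By (H2), $q$ is negative semidefinite on the real span of $\NS(S)$. If it is definite, the orthogonal complement in $H^{1,1}(S,\R)$ contains a class $\alpha$ with $q(\alpha)>0$. If not, let $\alpha$ be a non-zero isotropic vector of the span, which is orthogonal to the whole span by semidefiniteness. Fix a K\"ahler class $\omega$, and choose the sign of $\alpha$ so that $q(\alpha,\omega)>0$.

For a curve $D\subset S$, the functional $\beta\mapsto\beta\cdot D$ equals $q(\xi_D,\cdot)$ for a rational class $\xi_D$ of type $(1,1)$. Thus $\xi_D\in\NS(S)\otimes\Q$, and so $\alpha\cdot D=0$. For $t>0$, the class $\eta_t=\alpha+t\omega$ lies in the positive cone and is positive on every curve. By (H3) it is K\"ahler, and hence $\alpha$ is nef.

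Polarizing (H1), and using $p_1(S)=-2c_2(S)$, we get for every $\xi\in\NS(S)$
\begin{equation}\label{fujiki}
\begin{gathered}
\eta_t^m=c\,q(\eta_t)^k,\qquad
\xi\,\eta_t^{m-1}=c\,t\,q(\xi,\omega)\,q(\eta_t)^{k-1},\\
p_1(S)\,\eta_t^{m-2}=-2c'q(\eta_t)^{k-1}.
\end{gathered}
\end{equation}

Suppose that $q(\alpha)>0$. Setting $t=0$ in \eqref{fujiki} gives
\[
\alpha^m>0,\qquad\xi\,\alpha^{m-1}=0,\qquad p_1(S)\,\alpha^{m-2}\neq0.
\]
Also $\alpha^{m-1}\omega=c\,q(\alpha,\omega)\,q(\alpha)^{k-1}>0$. So the hypotheses of Theorem~\ref{obstruction} on $\alpha$ hold with $e=m-1$, and its conclusion fails.

Suppose instead that $q(\alpha)=0$. Then $q(\eta_t)=2t\,q(\alpha,\omega)+t^2q(\omega)$ vanishes exactly to first order at $t=0$. Comparing coefficients in \eqref{fujiki} gives
\[
\alpha^k\omega^k>0,\qquad\xi\,\alpha^j\omega^{m-1-j}=0\ \text{ for }j\geq k,\qquad p_1(S)\,\alpha^{k-1}\omega^{k-1}\neq0.
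\]
Now the hypotheses on $\alpha$ hold with $e=k$, and again the conclusion fails.

In both cases $S$ is not embeddable.
\end{proof}

\section{Final remarks}\label{final}

\begin{enumerate}
\item The existence of the pseudo-holomorphic embeddings of \cite{DKZ16} depends only on the homotopy class of the almost complex structure. Embeddability is not even invariant under small deformations. By Theorem~\ref{ricci}, in the local deformation space of an irreducible hyperk\"ahler manifold the embeddable members are the projective ones, and these form a dense countable union of hypersurfaces \cite{Hu99}.

\item By condition (b) of Theorem~\ref{criterion}, the non-embeddable manifolds found here have no holomorphic immersion in any complex manifold with trivial rational Pontryagin classes. This includes all contractible complex manifolds, the Calabi--Eckmann manifolds, and any complex structure on $S^6$.

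\item Complex structures on $S^6$ have recently been constructed; see \cite{En26}. Let $X$ be any of them. The bundle $TX\oplus T^*X$ has $c_3=0$, so it is topologically trivial. Theorem~\ref{criterion}, with $\nu=T^*X\oplus\Oc$, embeds $X$ holomorphically in $\R^{14}$ with an integrable structure. This dimension is the smallest possible, because the normal bundle of any embedding has $c_3=-2$.

\item The last example is embeddable, is not projective, and has a non-zero Chern number. Theorems~\ref{surfaces} and~\ref{ricci} and Corollary~\ref{generic} show that this cannot happen for the manifolds they cover. We do not know whether every embeddable compact K\"ahler manifold with a non-zero Chern number is projective.
\end{enumerate}

\end{document}
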